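\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathfrak{u}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vp}{\varphi}

\title{Semiflow selection and Markov selection\\ by a total order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cardona and Kapitanski extracts a measurable semiflow from any measurable family of compact sets of paths that is stable under shifts and splicing. We give a short, self-contained proof. The paths are totally ordered once, in such a way that a common past does not affect comparisons, and the greatest path of each set is selected. The semigroup property is then a pair of opposite inequalities. No invariant subfamilies are constructed, and no theorem on set-valued maps is quoted. An analogous order on probability measures proves the Markov and strong Markov selection theorems.
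\end{abstract}

\noindent\textit{Keywords:} semiflows, measurable selection, lexicographic order, Markov selection

\section{Introduction}

The subject of this note is the semiflow selection theorem of J.~E.~Cardona and L.~Kapitanski \cite[Theorem 1]{CK}. It was found as a deterministic counterpart of the Markov selection theorem of N.~V.~Krylov \cite{Kr} (see also D.~W.~Stroock and S.~R.~S.~Varadhan \cite[Chapter 12]{SV}), and its proof follows Krylov's scheme. We show that the central part of that scheme can be left out.

Suppose that each point $x$ of a space $X$ comes with a set $S(x)$ of paths issuing from $x$, for instance all solutions of an autonomous equation with initial value $x$. The problem is to pick one path $\U(\cdot,x)$ in each $S(x)$, measurably in $x$, so that
\begin{equation}\label{sg}
\U(t,\U(s,x))=\U(s+t,x)\qquad\text{for all } s,\ t,\ x.
\end{equation}
The proof in \cite{CK} shows that the maximizers of a discounted integral form a smaller family that again satisfies all the hypotheses, including stability under shifts and splicing. This reduction is iterated, the hypotheses are carried over to the limit family, and that family is finally shown to consist of singletons. Measurability rests on four quoted results: the measurable maximum theorem, the equivalence of two notions of measurability, the measurability of countable intersections, and the Kuratowski--Ryll-Nardzewski theorem.

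The later proofs known to us keep this scheme; see D.~Breit, E.~Feireisl and M.~Hofmanov\'a \cite{BFH1,BFH2}, D.~Basari\'c \cite{Ba}, and the recent survey \cite[Section 4.1]{Fe}. The two-step selection of E.~Feireisl, A.~J\"ungel and M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite{FJL} needs convex solution sets, so it does not give the abstract theorem.

\medskip

The invariant subfamilies serve to keep track of ties between maximizers. We remove all ties at the outset, by a total order on paths that does not depend on $S$. Shifts and splicing are then used once each, for the original family, and each gives one inequality in \eqref{sg}. Measurability becomes an elementary fact about compact sets, with no dynamics in it. The only theorems used are dominated convergence and Weierstrass approximation. The proof is in Section~\ref{sec:semi}. Without change, it also gives the three generalizations in \cite{CK}, under weaker assumptions.

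The ingredients have the following sources. The discounted integrals are those of \cite{Kr,CK}, and for a given list of them we select the same semiflow as \cite{CK}; the simplification is in the argument. That the discount rates need not be dense was noted in \cite{BFH2}. Selecting a lexicographic extremum is the device of A.~F.~Filippov's implicit function lemma \cite{Fi}. Property \eqref{past} of our order is a form of T.~C.~Koopmans' stationarity postulate \cite{Ko}, and its use in Step~3 is R.~Bellman's principle of optimality \cite{Be}.

\medskip

For {\bf Markov selection} one more idea is needed. Expectations of discounted integrals see only the one-dimensional distributions of a law, so they leave ties. In Section~\ref{sec:Mark} we use products of these integrals instead. Their expectations order all laws totally, and splicing acts on them by a triangular matrix with positive diagonal. The Markov property then follows from a single comparison, without the usual passage from one-dimensional to finite-dimensional distributions.

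In Section~\ref{sec:ex} we show by an example that a finite list of continuous functionals cannot replace the infinite one.

\section{Semiflow selection}\label{sec:semi}

\subsection{Basic case}

\begin{itemize}
\item[--] $X$ is a separable metric space with metric $\rho$. (Completeness, assumed in \cite{CK}, will not be used.)
\item[--] $\Phi$ is a countable family of continuous functions $X\to[0,1]$ separating points, e.g., the functions $\min\{1,\rho(\cdot,a)\}$ with $a$ in a countable dense set.
\item[--] $\T$ is $[0,\infty)$ or $\{0,1,2,\dots\}$, and $dt$ is Lebesgue or counting measure, respectively.
\item[--] $\Omega=C(\T\to X)$ carries the metrizable topology of locally uniform convergence, and $\Omega_x=\{w\in\Omega: w(0)=x\}$.
\item[--] $\theta_s w=w(s+\cdot)$. If $v(0)=w(s)$, the spliced path $w\bowtie_s v$ equals $w(t)$ for $t\le s$ and $v(t-s)$ for $t\ge s$.
\item[--] For a set-valued map $S$, we put $S^-(K)=\{x: S(x)\cap K\ne\emptyset\}$.
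\end{itemize}

\noindent{\bf Properties of $S$.}
\begin{itemize}
\item[{\bf S1}] Each $S(x)$, $x\in X$, is a non-empty compact subset of $\Omega_x$.
\item[{\bf S2}] $S^-(K)$ is Borel for every closed $K\subset\Omega$.
\item[{\bf S3}] $\theta_s w\in S(w(s))$ whenever $w\in S(x)$ and $s\in\T$.
\item[{\bf S4}] $w\bowtie_s v\in S(x)$ whenever $w\in S(x)$, $s\in\T$ and $v\in S(w(s))$.
\end{itemize}

\begin{theorem}[Cardona and Kapitanski]\label{thm:main}
Under {\bf S1}--{\bf S4} there is a Borel map $\U:X\to\Omega$ such that $\U(x)\in S(x)$ and $\U(t,x):=\U(x)(t)$ satisfies \eqref{sg} for all $s,t\in\T$ and $x\in X$. The maps $U(t)=\U(t,\cdot)$ form a semigroup of Borel maps of $X$.
\end{theorem}

\begin{proof}
{\it Step 1: the order.} List the elements of $\{1,2,\dots\}\times\Phi$ as $(k_n,\vp_n)$, $n\ge1$, and put
\begin{equation}\label{zeta}
\zeta_n(w)=\int_\T e^{-k_nt}\,\vp_n(w(t))\,dt .
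\end{equation}
These functions are continuous, by dominated convergence. They also separate paths. Indeed, suppose they all agree at $v$ and $w$, and let $f(t)=e^{-t}[\vp(w(t))-\vp(v(t))]$ with $\vp\in\Phi$. The integrable function $f$ is orthogonal to every polynomial in $e^{-t}$. It is continuous and vanishes at infinity, so by the Weierstrass theorem it is a uniform limit of such polynomials. Hence $\int f^2\,dt=0$ and $f=0$. As $\vp$ was arbitrary, $v=w$.

We thus obtain a total order on $\Omega$, the lexicographic one:
\[
v\prec w\quad\text{if}\quad \zeta_n(v)<\zeta_n(w)\ \text{ for the first $n$ with }\ \zeta_n(v)\ne\zeta_n(w).
\]
If $v$ and $w$ coincide up to time $s$, then
$\zeta_n(w)-\zeta_n(v)=e^{-k_ns}[\zeta_n(\theta_sw)-\zeta_n(\theta_sv)]$ for all $n$. For such paths, therefore,
\begin{equation}\label{past}
v\preceq w\iff\theta_sv\preceq\theta_sw .
\end{equation}

{\it Step 2: the selection.} Let $\U(x)$ be the greatest element of $S(x)$. It exists and is Borel in $x$ by the following lemma.

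\begin{lemma}\label{lem:max}
Let a topological space $Y$ be ordered lexicographically by continuous real functions $\zeta_1,\zeta_2,\dots$ that separate its points. Let $S$ map a measurable space $(X,\Sigma)$ to non-empty compact subsets of $Y$, with $S^-(K)\in\Sigma$ for all closed $K$. Then each $S(x)$ has a greatest element $\U(x)$, and $\U^{-1}(K)\in\Sigma$ for all closed $K$.
\end{lemma}

To see this, put $S_0=S$ and let $S_n(x)$ be the set of maximizers of $\zeta_n$ on $S_{n-1}(x)$. These nested non-empty closed subsets of $S(x)$ have a common point $\U(x)$. If another point $y\in S(x)$ first differs from $\U(x)$ at the index $n$, then $y\in S_{n-1}(x)$, so $\zeta_n(y)<\zeta_n(\U(x))$. Thus $\U(x)$ is the greatest element and the only common point. By compactness, $\U^{-1}(K)=\bigcap_nS_n^-(K)$ for closed $K$. Finally, $S_n^-(K)\in\Sigma$ for all closed $K$ by induction on $n$, because
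\[
X\setminus S_n^-(K)=\bigcup_{q\in\mathbb Q}\Big[S_{n-1}^-(\{\zeta_n\ge q\})\setminus S_{n-1}^-(K\cap\{\zeta_n\ge q\})\Big].
\]
Both sides say that the maximum of $\zeta_n$ on the compact set $S_{n-1}(x)\cap K$ is less than its maximum on $S_{n-1}(x)$, where $\max\emptyset=-\infty$.

\medskip

{\it Step 3: the semigroup property.} Fix $x$ and $s$, and put $w=\U(x)$ and $v=\U(w(s))$. By {\bf S4}, $w\bowtie_sv$ lies in $S(x)$, so $w\bowtie_sv\preceq w$, and \eqref{past} gives $v\preceq\theta_sw$. By {\bf S3}, $\theta_sw$ lies in $S(w(s))$, so $\theta_sw\preceq v$. Hence $\theta_sw=v$, which is \eqref{sg}. Each $U(t)$ is Borel because evaluation at $t$ is continuous on $\Omega$.
\end{proof}

\subsection{A generalization}

The metric served only to provide $\Phi$ and to make the $\zeta_n$ continuous. Also, Step~3 involved just one shift and one splice. We may therefore replace {\bf S3} and {\bf S4} by the following condition, introduced in \cite{CK} for the Navier--Stokes equations.
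\begin{itemize}
\item[{\bf S3a}] If $w\in S(x)$ and both $\theta_sw$ and $v$ lie in $S(w(s))$, then $w\bowtie_sv\in S(x)$.
\end{itemize}
The same three steps, word for word, prove the next statement.

\begin{theorem}\label{thm:gen}
Let $X$ be a topological space with a $\sigma$-algebra $\Sigma$ and a countable separating family $\Phi$ of continuous functions $X\to[0,1]$. Let $\Omega$ be a set of continuous paths, closed under shifts and splicing, with a topology in which the functions \eqref{zeta} are continuous. Assume {\bf S1}, {\bf S2} (with $\Sigma$ in place of the Borel sets) and {\bf S3a}. Then $S$ has a $\Sigma$-measurable selection $\U$ such that $\theta_s\U(x)=\U(\U(s,x))$ whenever $\theta_s\U(x)\in S(\U(s,x))$.
\end{theorem}

For example, let $X=\varinjlim X^i$, where each $X^i$ is Polish and is a closed subspace of $X^{i+1}$, and let $\Omega=\varinjlim\Omega^i$ with $\Omega^i=C(\T\to X^i)$. As in \cite{CK}, successive Tietze extensions of separating families on the spaces $X^i$ provide $\Phi$. Each $\zeta_n$ is continuous on every $\Omega^i$, hence on $\Omega$. So Theorem~\ref{thm:gen} contains Theorems 3, 4 and 5 of \cite{CK}. The assumption made in the last two, that each $S(X^i)$ lies in a single $\Omega^j$, is not needed.

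\section{Markov selection}\label{sec:Mark}

\subsection{Notation}

\begin{itemize}
\item[--] $X$ is Polish and $\T=[0,\infty)$, so $\Omega$ is Polish too. Its natural filtration is $(\F_t)$.
\item[--] $\mathscr P$ is the set of Borel probability measures on $\Omega$ with the topology of weak convergence, and $Pf=\int f\,dP$.
\item[--] $\tau$ is a finite stopping time, possibly constant. We write $w(\tau)$ and $\theta_\tau w$ for $w(\tau(w))$ and $\theta_{\tau(w)}w$.
\item[--] $P[\theta_\tau^{-1}(\cdot)\,|\,\F_\tau]$ is the regular conditional law of $\theta_\tau$ given $\F_\tau$ under $P$.
\item[--] Let $w\mapsto Q_w\in\mathscr P$ be $\F_\tau$-measurable, with $Q_w(\Omega_{w(\tau)})=1$. Then $P\otimes_\tau Q$ denotes the measure that equals $P$ on $\F_\tau$ and under which $Q$ is the conditional law of $\theta_\tau$ given $\F_\tau$; see \cite[Theorem 6.1.2]{SV}.
\end{itemize}

We use one standard fact \cite[Theorem 3.4.5(a)]{EK}: if an algebra of bounded continuous functions on a Polish space separates points, then it separates Borel probability measures.

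\subsection{Statement of the Markov selection theorem}

\begin{theorem}\label{thm:Markov}
For $x\in X$, let $\mathscr C(x)\subset\mathscr P$ be a non-empty compact set of measures concentrated on $\Omega_x$, and let $\mathscr C^-(K)$ be Borel for every closed $K\subset\mathscr P$. Then there is a Borel selection $x\mapsto P_x\in\mathscr C(x)$ such that
\[
P_x[\theta_\tau^{-1}(\cdot)\,|\,\F_\tau](w)=P_{w(\tau)}\quad\text{outside a $P_x$-null set in $\F_\tau$},
\]
for every $x$ and every $\tau$ with the following two properties.
\begin{description}
\item[MP1] If $P\in\mathscr C(x)$, then $P[\theta_\tau^{-1}(\cdot)\,|\,\F_\tau](w)\in\mathscr C(w(\tau))$ for $P$-almost all $w$.
\item[MP2] If $P\in\mathscr C(x)$ and $w\mapsto Q_w\in\mathscr C(w(\tau))$ is $\F_\tau$-measurable, then $P\otimes_\tau Q\in\mathscr C(x)$.
\end{description}
\end{theorem}

Constant times give the Markov selection theorem \cite[Theorem 7]{CK}, and general stopping times give the strong one \cite[Theorem 15]{CK}. We do not use or reprove the results of \cite{CK} on abstract Krylov maps.

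\subsection{Proof of the Markov selection theorem}

Let $p_n$ be the $n$-th prime. For a positive integer $N=\prod p_n^{a_n}$, put $\xi_N=\prod\zeta_n^{a_n}$. This lists all monomials in the functions \eqref{zeta}, each after its proper divisors. Their linear span is an algebra that separates paths, so the continuous functions $P\mapsto P\xi_N$ separate the points of $\mathscr P$. Order $\mathscr P$ lexicographically by these functions. By Lemma~\ref{lem:max}, $\mathscr C(x)$ has a greatest element $P_x$, which is Borel in $x$.

Multiplying out the identities
\[
\zeta_n(w)=\int_0^\tau e^{-k_nt}\vp_n(w(t))\,dt+e^{-k_n\tau}\,\zeta_n(\theta_\tau w),
\]
we obtain
\begin{equation}\label{tri}
\xi_N(w)=\sum_{d\mid N}c_{N,d}(w)\,\xi_d(\theta_\tau w).
\end{equation}
The coefficients are bounded and $\F_\tau$-measurable, and $c_{N,N}=\exp(-\tau\sum a_nk_n)>0$. (This triangular rule is of the same kind as K.-T.~Chen's identity for iterated integrals \cite{Ch}.)

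Fix $x$ and $\tau$ as in the theorem, and put
\[
P=P_x,\qquad R_w=P[\theta_\tau^{-1}(\cdot)\,|\,\F_\tau](w),\qquad Q_w=P_{w(\tau)},\qquad P'=P\otimes_\tau Q .
\]
By {\bf MP1}, $R_w\preceq Q_w$ for $P$-almost all $w$. By {\bf MP2}, $P'\preceq P$. The functions $D_N(w)=Q_w\xi_N-R_w\xi_N$ are $\F_\tau$-measurable, and conditioning \eqref{tri} on $\F_\tau$ under $P'$ and under $P$ gives
\begin{equation}\label{diff}
P'\xi_N-P\xi_N=\sum_{d\mid N}\int c_{N,d}\,D_d\,dP .
\end{equation}
Suppose that $P(D_N\ne0)>0$ for some $N$, and take the least such $N$. Since $R_w\preceq Q_w$ and the earlier differences vanish almost surely, $D_N\ge0$ almost surely. So \eqref{diff} is zero at all indices below $N$ and positive at $N$. This means $P\prec P'$, a contradiction. Hence all $D_N$ vanish outside one $P$-null set in $\F_\tau$, and $R_w=Q_w$ outside that set. \qed

\section{An example}\label{sec:ex}

We construct a family satisfying {\bf S1}--{\bf S4} for which no finite list of continuous functionals singles out one path in every $S(x)$.

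Let $X_m$ be the manifold of pairs $(L,y)$, where $L$ is a line through the origin of $\R^{m+1}$ and $y\in L$. The disjoint union $X$ of $X_1,X_2,\dots$ is a Polish space. For a unit vector $a\in\R^{m+1}$ and $r\ge0$, put
\[
w_{a,r}(t)=(\R a,\,(r+t)a),\qquad t\ge0,
\]
and let $S(x)$ consist of those paths $w_{a,r}$ that start at $x$. There are two of them if $x=(L,0)$, and one otherwise. Properties {\bf S1}, {\bf S3} and {\bf S4} are immediate. For closed $K$, the set $S^-(K)$ is closed by compactness of the unit spheres, so {\bf S2} holds.

Let $\eta_1,\dots,\eta_m$ be continuous real functions on $\Omega$. By the Borsuk--Ulam theorem, a continuous map from the unit sphere of $\R^{m+1}$ to $\R^m$ takes equal values at some pair of antipodal points. So there is an $a$ with $\eta_j(w_{a,0})=\eta_j(w_{-a,0})$ for all $j\le m$, and the two paths of $S(\R a,0)$ remain tied.

\end{document}
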